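\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[On the Weak Lefschetz Property for $(1,3,6,6,3,1)$]
{On the Weak Lefschetz Property for Gorenstein Algebras with Hilbert
Function $(1,3,6,6,3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig, Nagel and Zanello proved that an artinian
Gorenstein algebra with Hilbert function $(1,3,6,6,3,1)$ has the Weak
Lefschetz Property, apart from a single algebra in characteristic three.
We give a short proof of their theorem, in all characteristics and
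including the determination of the exception. It rests on Gorenstein
duality, two parity arguments, and the study of one rational function
on a conic.
\end{abstract}

\maketitle

\section{Introduction}

A graded artinian algebra has the Weak Lefschetz Property (WLP) when
multiplication by some linear form has maximal rank in every degree. In
codimension $3$ and characteristic zero, complete intersections have
this property \cite{HMNW}, and all Gorenstein algebras are conjectured
to have it. Recent partial results and accounts of the problem can be
found in \cite{AAISY,Jav}.

Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ} reduced the
conjecture to compressed algebras of odd socle degree, and then settled
socle degree $5$. Their main theorem \cite[Theorem 3.8]{BMMNZ} says
that, over an algebraically closed field, a Gorenstein algebra with
Hilbert function $(1,3,6,6,3,1)$ can fail the WLP only in characteristic
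$3$, and only if in suitable coordinates its ideal is
\[
(x^2y,\ x^2z,\ y^3,\ z^3,\ x^4+y^2z^2).
\]
Their proof, the only one we know of, starts from the
Buchsbaum--Eisenbud structure theorem \cite{BE} and distinguishes three
shapes of the skew-symmetric matrix. For the main shape, liaison is used
to produce Hesse configurations, which are then specialized to complete
intersections containing a certain scheme of length $7$. Another shape
requires a separate classification of the complete intersections of type
$(2,3,3)$ that fail the WLP.

The goal of this note is a simpler proof of the same theorem. We work
with the $4$-dimensional space $W$ of cubics in the ideal. Because an
alternating form has even rank, these cubics have a linear syzygy. If
$W$ has no base points and the WLP fails, the syzygy forces the morphism
defined by $W$ to have degree $2$, whereas this degree divides $9$. If
$W$ has a base point, then $W=\langle yq,zq,f,g\rangle$ for a quadric
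$q$, and failure of the WLP makes $f/g$ constant on each general line
section of the conic $q=0$. The conic must then be a double line along
which $f/g$ has zero differential, and this leads directly to the
exceptional ideal.

Several ingredients come from earlier work. The linear syzygy, the
morphism defined by $W$, the distinction according to base points and
the ideal $(q,f,g)$ all appear in \cite{BMMNZ}. A comparison of lengths
related to ours is used there to exclude a morphism of degree $3$. Our
alternating form is the Koszul flattening of a plane quintic, studied
by Landsberg and Ottaviani \cite{LO} and by Oeding and Ottaviani
\cite{OO}. What we add is an explicit Lefschetz element in the base
point free case (Proposition~\ref{free}), which removes the need for
Hesse configurations, and a single argument for all the other cases
(Lemma~\ref{conic}). We use no free resolutions, liaison, or bounds on
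Hilbert functions. Beyond Gorenstein duality, the only general fact we
quote is the degree formula for a finite morphism, recalled at the start
of Section~3.

\section{Duality and the cubics in the ideal}

Throughout, $k$ is an algebraically closed field of any characteristic,
$S=k[x,y,z]$, and $A=S/I$ is a graded artinian Gorenstein algebra with
Hilbert function $(1,3,6,6,3,1)$. Thus $I$ contains no non-zero form of
degree at most $2$, and $W=I_3$ has dimension $4$. A \emph{base point}
of $W$ is a common zero in $\mathbb P^2$ of its elements. When we
evaluate forms at a point, a coordinate vector for that point is
understood to be fixed.

Choose a linear map $\varphi\colon S_5\to k$ with kernel $I_5$. The
Gorenstein property means that the pairings $A_i\times A_{5-i}\to k$
given by $(h,h')\mapsto\varphi(hh')$ are perfect. In particular, for
$h\in S_i$,
\begin{equation}\label{dual}
h\in I \quad\Longleftrightarrow\quad \varphi(hS_{5-i})=0 .
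\end{equation}

\begin{definition}
A linear form $L$ is a \emph{Lefschetz element} of $A$ if each map
$\times L\colon A_i\to A_{i+1}$ is injective or surjective. The algebra
$A$ has the \emph{WLP} if it has a Lefschetz element.
\end{definition}

\begin{remark}\label{middle}
Multiplication by a non-zero linear form $L$ is injective on $A_0$ and
$A_1$, and so, by duality, it is surjective onto $A_5$ and $A_4$. Since
$\dim A_2=\dim A_3$, it follows that $L$ is a Lefschetz element if and
only if it divides no non-zero element of $W$.
\end{remark}

We need two consequences of duality. The first describes the base
points. Its part (b) is a special case of \cite[Lemma 2.12]{MZ}, for
which we give a direct argument.

\begin{lemma}\label{base}
\begin{itemize}
\item[(a)] A point $P$ is a base point of $W$ if and only if there is a
non-zero quadric $q$ such that $mq\in W$ for all linear forms $m$
vanishing at $P$.
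\item[(b)] The elements of $W$ have no common linear factor.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $P$ is a base point, evaluation at $P$ is a non-zero functional
on $A_3$. Hence there is a quadric $q_P\ne0$ with $\varphi(q_Ph)=h(P)$
for all $h\in S_3$. If $m(P)=0$, then $mq_P\in W$ by \eqref{dual}.

Conversely, let $P=[1:0:0]$ and $yq,zq\in W$ with $q\neq0$. Then
$\varphi(qh)=h(1,0,0)\varphi(qx^3)$ for all $h\in S_3$. Here
$\varphi(qx^3)\ne0$, because $q\notin I$. So every $h\in W$ vanishes at
$P$.

(b) Suppose that a linear form $u$ divides all elements of $W$. Every
point $P$ of the line $u=0$ is then a base point. Choosing $m$ through
$P$ and not proportional to $u$, we see from $mq_P\in W$ that
$q_P\in uS_1$. Evaluations at four distinct points of a line are
linearly independent on $S_3$. We therefore get four independent
quadrics $q_P$ in the $3$-dimensional space $uS_1$, which is absurd.
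\end{proof}

The second consequence is the existence of a linear syzygy.

\begin{lemma}\label{syzygy}
There are $f_1,f_2,f_3\in W$, not all zero, such that
\begin{equation}\label{syz}
xf_1+yf_2+zf_3=0 .
\end{equation}
If $W$ has no base points, they are linearly independent.
\end{lemma}

\begin{proof}
On the $18$-dimensional space of triples of quadrics, consider the
bilinear form
\[
\omega(a,b)=\varphi\left(\det
\begin{bmatrix} x&y&z\\ a_1&a_2&a_3\\ b_1&b_2&b_3\end{bmatrix}\right).
\]
As $\omega(a,a)=0$ for all $a$, its rank is even, and so is the
dimension of its radical. The radical contains the $3$-dimensional space
of triples $(mx,my,mz)$ with $m\in S_1$, so it also contains a triple
$a$ not of this form. The cofactors
\[
f_1=ya_3-za_2,\qquad f_2=za_1-xa_3,\qquad f_3=xa_2-ya_1
\]
are then not all zero, and they satisfy \eqref{syz}. Since
$\varphi(f_1b_1+f_2b_2+f_3b_3)=0$ for all $b$, they lie in $W$ by
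\eqref{dual}.

If they are dependent, a linear change of variables brings \eqref{syz}
to the form $yf_2+zf_3=0$, with $f_2,f_3\in W$ non-zero. Then $f_2=zq$
and $f_3=-yq$ for a quadric $q\ne0$, and $W$ has a base point by
Lemma~\ref{base}(a).
\end{proof}

\section{Base points and the WLP}

We begin with the case where there are no base points. Recall that four
cubics without a common zero define a finite morphism
$\Phi\colon\mathbb P^2\to\mathbb P^3$, whose image is a surface $Y$. If
$\delta=[k(\mathbb P^2):k(Y)]$, then $\delta\cdot\deg Y=9$ by the
projection formula, and the scheme-theoretic fiber through a general
point of $\mathbb P^2$ has length $\delta$ by generic freeness. In
particular, \emph{the general fiber has odd length}. This holds whether
or not $\Phi$ is separable.

\begin{proposition}\label{free}
Assume that $W$ has no base points, and let $f_1,f_2,f_3$ be as in
Lemma~\ref{syzygy}. Then for a general point $P\in\mathbb P^2$,
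\[
L=f_1(P)\,x+f_2(P)\,y+f_3(P)\,z
\]
is a Lefschetz element of $A$.
\end{proposition}

\begin{proof}
Complete $f_1,f_2,f_3$ to a basis of $W$ by a cubic $f_4$, and let
$\Phi=[f_1:f_2:f_3:f_4]$. The set $X=V(f_1,f_2,f_3)$ is finite, since it
misses the curve $f_4=0$. For each $R=[r_1:r_2:r_3]$ in $X$, the number
$L(R)$ is the value at $P$ of the non-zero cubic $\sum r_if_i$. Thus,
for general $P$, the form $L$ defines a line that misses $X$, and the
fiber $Z$ of $\Phi$ through $P$ has odd length.

Change variables so that $L=x$, and rewrite \eqref{syz} in the new
variables. This replaces $f_1,f_2,f_3$ by another basis of their span,
for which \eqref{syz} and the formula for $L$ still hold. Hence
$f_1(P)=1$ and $f_2(P)=f_3(P)=0$. After subtracting a multiple of $f_1$
from $f_4$, we also have $f_4(P)=0$. Then $Z=V(f_2,f_3,f_4)$. As $f_1$
vanishes nowhere on $Z$, relation \eqref{syz} shows that $Z$ is a
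subscheme of the line $x=0$.

Denote restriction to this line by a bar. From $y\bar f_2+z\bar f_3=0$
we get
\[
\bar f_2=zq,\qquad \bar f_3=-yq
\]
for some $q\in k[y,z]_2$. We have $q\ne0$, since otherwise a zero of
$\bar f_1$ would be a point of $X$ on the line. Now $Z$ is cut out on
the line by $q$ and $\bar f_4$, and its length is not $2$. Therefore $q$
does not divide $\bar f_4$, and $\bar f_2,\bar f_3,\bar f_4$ are
linearly independent. They all vanish at $P$, while $\bar f_1$ does not.
So restriction to the line is injective on $W$, and
Remark~\ref{middle} applies.
\end{proof}

To handle base points we use the following lemma on conics, which does
not involve the algebra $A$.

\begin{lemma}\label{conic}
Let $q\ne0$ be a quadric, and let $f,g$ be cubics that are linearly
independent modulo $q$, with $g$ coprime to $q$. Let $\Sigma$ be a
finite set of points containing $V(q,g)$. Assume that $\rho=f/g$ is
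constant on the scheme $V(q,L)$ whenever the line $L=0$ misses $\Sigma$.
Then $q=u^2$ for a linear form $u$, the characteristic $p$ of $k$ is $2$
or $3$, and
\[
wx^p,\ wy^p,\ wz^p\in(q,f,g)
\]
for some non-zero form $w$ of degree $3-p$.
\end{lemma}

\begin{proof}
Let $C$ be the conic $q=0$. If $R\in C\setminus\Sigma$, then all but
finitely many lines through $R$ miss $\Sigma$. When $q$ is irreducible,
these lines show that $\rho=\rho(R)$ at almost all points of $C$. When
$C$ consists of two distinct lines and $R$ lies only on the first, they
show that $\rho=\rho(R)$ at almost all points of the second; letting $R$
vary, we find the same constant value on the first. In both cases $q$
divides $f-cg$ for some $c\in k$, contrary to the hypothesis. Hence
$q=u^2$.

Choose coordinates $u,s,t$ and write
\[
f\equiv F_0+uF_1,\qquad g\equiv G_0+uG_1 \pmod{u^2},
\]
where $F_i,G_i\in k[s,t]$ and $G_0\neq0$. A line through
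$R\in C\setminus\Sigma$ that misses $\Sigma$ meets $C$ in a scheme of
length $2$ supported at $R$, so the derivative of $\rho$ at $R$ along
this line is zero. Two such lines give $d\rho=0$ at $R$. Thus, in the
chart $t=1$, both partial derivatives of $\rho$ vanish along $u=0$:
\begin{equation}\label{partials}
F_1G_0=F_0G_1,\qquad \frac{d}{ds}\left(\frac{F_0}{G_0}\right)=0 .
\end{equation}

Write $F_0/G_0=a/b$, where $a,b\in k[s,t]$ are coprime forms of degree
$e\le3$. The first equation of \eqref{partials} gives $bF_i=aG_i$ for
$i=0,1$. Hence $w=(G_0+uG_1)/b$ is a non-zero form of degree $3-e$, and
\[
f\equiv aw,\qquad g\equiv bw \pmod{u^2}.
\]
Since $f$ and $g$ are independent modulo $q$, the function $a/b$ is not
constant. The kernel of $d/ds$ on $k(s)$ is $k$ in characteristic zero
and $k(s^p)$ in characteristic $p>0$. So the second equation of
\eqref{partials} shows that $p>0$ and $a,b\in k[s^p,t^p]$. As
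$1\le e\le3$, this forces $e=p\in\{2,3\}$ and
$\langle a,b\rangle=\langle s^p,t^p\rangle$. Consequently $(q,f,g)$
contains $ws^p$, $wt^p$ and $wu^p$. Finally,
$\langle u^p,s^p,t^p\rangle=\langle x^p,y^p,z^p\rangle$ in
characteristic $p$.
\end{proof}

We can now prove the theorem of \cite{BMMNZ}.

\begin{theorem}\label{main}
Let $A=S/I$ be a graded artinian Gorenstein algebra with Hilbert
function $(1,3,6,6,3,1)$. If $A$ fails the WLP, then $k$ has
characteristic $3$ and, in suitable coordinates, $I$ equals
\[
I'=(x^2y,\ x^2z,\ y^3,\ z^3,\ x^4+y^2z^2).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{free}, $W$ has a base point, say $P=[1:0:0]$. By
Lemma~\ref{base}(a),
\[
W=\langle yq,\ zq,\ f,\ g\rangle
\]
for a quadric $q\ne0$ and cubics $f,g$. We have $xq\notin W$, since
otherwise \eqref{dual} would give $q\in I$. So $f$ and $g$ are
independent modulo $q$. By this and Lemma~\ref{base}(b), no irreducible
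factor of $q$ divides both $f$ and $g$. Choosing a general basis of
$\langle f,g\rangle$, we may therefore assume that $g$ is coprime to
$q$.

Let $L=0$ be a line that misses $\Sigma=V(q,g)\cup\{P\}$. By
Remark~\ref{middle}, $L$ divides a non-zero cubic $mq+\alpha f+\beta g$,
with $m\in\langle y,z\rangle$ and $\alpha,\beta\in k$. If $\alpha=0$,
then evaluation at a point of $V(q,L)$ gives $\beta=0$, so $L$ divides
$m\neq0$ or $q$; either way, the line meets $\Sigma$. Hence
$\alpha\ne0$, and $f/g=-\beta/\alpha$ on the scheme $V(q,L)$. By
Lemma~\ref{conic}, $q=u^2$, the characteristic $p$ is $2$ or $3$, and
\begin{equation}\label{powers}
wx^p,\ wy^p,\ wz^p\in W+\langle xq\rangle
\end{equation}
for a non-zero form $w$ of degree $3-p$.

Suppose that $p=2$. Multiplying \eqref{powers} by $y$ and $z$, we get
$w\cdot(y,z)\cdot(x^2,y^2,z^2)\subseteq I$. Every quartic monomial
divisible by $y$ belongs to $(y,z)\cdot(x^2,y^2,z^2)$. Hence
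$wyS_3\subseteq I$, and \eqref{dual} puts the non-zero quadric $wy$ in
$I$, a contradiction.

So $p=3$, and $w$ is a constant. Evaluate \eqref{powers} at the base
point $P$. The first cubic shows that $u(P)\ne0$, and the other two then
show that $y^3,z^3\in W$. Taking $u$ as the new variable $x$, we obtain
\[
W=\langle x^2y,\ x^2z,\ y^3,\ z^3\rangle .
\]
The monomials of degree at least $4$ outside the ideal $(W)$ are
\[
y^2z^2,\quad xy^2z,\quad xyz^2,\quad xy^2z^2,\quad\text{and}\quad
x^n\ \ (n\ge4).
\]
Thus $\varphi$ vanishes on all quintic monomials except possibly $x^5$
and $xy^2z^2$. It is non-zero on the first because $x^2\notin I$, and on
the second because $y\notin I$. After rescaling $y$, we may assume that
$\varphi(xy^2z^2)=-\varphi(x^5)$. Then $x^4+y^2z^2\in I$ by
\eqref{dual}, so $I'\subseteq I$. The same list of monomials shows that
$S/I'$ has Hilbert function $(1,3,6,6,3,1)$. Hence $I=I'$.
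\end{proof}

For completeness, we check that the exception does occur.

\begin{example}
Define $\varphi$ by $\varphi(x^5)=1$, $\varphi(xy^2z^2)=-1$, and
$\varphi=0$ on the other quintic monomials. The Gorenstein ideal $I$
defined by \eqref{dual} contains $I'$. The matrix of the pairing between
\[
x^2,\ xy,\ xz,\ y^2,\ yz,\ z^2
\qquad\text{and}\qquad
x^3,\ yz^2,\ y^2z,\ xz^2,\ xyz,\ xy^2
\]
is diagonal and invertible, so $I_2=0$. By symmetry, $S/I$ has Hilbert
function $(1,3,6,6,3,1)$, and therefore $I=I'$. In characteristic $3$,
a non-zero linear form $L=ax+by+cz$ satisfies
\[
L\,(L^2-a^2x^2)=b^3y^3+c^3z^3-a^2x^2(by+cz)\in W .
\]
This cubic is non-zero unless $b=c=0$, in which case $L$ divides $x^2y$.
By Remark~\ref{middle}, $S/I'$ fails the WLP.
\end{example}

\begin{remark}
Proposition~\ref{free} has a classical picture behind it. For a general
algebra $A$ over $\mathbb C$, the cubics $f_1,f_2,f_3$ cut out seven
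points \cite{OO}. They define the double cover of the plane associated
with the Geiser involution (see \cite{Dol}), and $L=0$ is the line
joining $P$ to its conjugate point. The proof shows that $L$ is a
Lefschetz element because $f_4$ separates these two points. The syzygy
cannot be dispensed with: the space $\langle x^3,y^3,z^3,xyz\rangle$ has
no base points, yet $ax+by+cz$ always divides
$a^3x^3+b^3y^3+c^3z^3-3abc\,xyz$.
\end{remark}

\end{document}
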